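# A short proof of Kaad's theorem on quantum metrics for circle bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaad proved that a spectral quantum metric on the base of a quantum circle bundle lifts to the total algebra, even when only twisted commutators with the lifted Dirac operator are bounded. We deduce this from one identity, which expresses the base derivative of a Fourier coefficient of $a$ through one matrix block of the twisted commutator of $a$. Beyond standard operator theory, the proof uses only Rieffel's total boundedness criterion and the Fejér kernel. It gives the theorem with fewer hypotheses and on a larger domain.

## 1. Introduction

**Known results.** Quantum metrics were lifted to crossed products by $\mathbb Z$ by Bellissard–Marcolli–Reihani [BMR] and Hawkins–Skalski–White–Zacharias [HSWZ]. Kaad and Kyed lifted them from the Podleś sphere to quantum $SU(2)$ [KK]. Kaad then proved a general lifting theorem for quantum circle bundles [K, Theorem 8.2] and applied it to the Vaksman–Soibelman spheres.

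I know of no other proof of this theorem. Among later works, Latrémolière [La] treats crossed products by $\mathbb Z^d$, and Wagner [W] constructs spectral triples on Fell bundles.

Kaad derives the theorem from an abstract "first main theorem" [K, Theorem 5.1]. That result combines Li's theorem on compact group actions [Li, Theorem 4.1] with a compactness theorem for projective modules. To apply it, he shows that the twisted seminorm is circle invariant, satisfies a twisted Leibniz inequality, and is lower semicontinuous; the last step uses analytic generators of unitary groups. He also uses Christensen's characterization of Lipschitz operators [C].

**What is new.** Section 3 proves the lifting theorem without any of these steps. It rests on two observations.

1. Between homogeneous vectors, the twisted commutator is a scalar multiple of an ordinary commutator. So the twist can be removed at the outset.
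2. Testing this commutator against the base Hilbert space bounds the Fourier coefficients of $a$ directly in the *base* seminorm; see identity (9). We never have to estimate the lifted seminorm of a product, a translate, an average or a limit.

The result, Theorem 2, is stronger than Kaad's. The domain need not be an algebra or be circle invariant, and its elements need not be analytic. Kaad's auxiliary twisted derivation plays no part in compactness.

The remaining sections recover his related results. Section 4 shows that the lifted seminorm is densely defined, Section 5 proves the first main theorem, and Section 6 treats the spheres. No result of [K] is used.

**Credit.** Averaging against a kernel goes back to Rieffel [R] and underlies Li's theorem. Coefficientwise estimates are familiar for crossed products [BMR, HSWZ, La], and the use of frames comes from [KK, K]. Formulas like (6) occur in the proofs of [K, Lemma 4.9 and Theorem 7.11]; here (6) becomes the definition. The algebraic computations in Sections 4–6 are adapted from [K] and [DD].

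## 2. The theorem

### Quantum metrics

An *operator system* in a unital C\*-algebra is a \*-closed subspace $\mathcal L$ containing $1$. A *slip-norm* on it is a seminorm $L$ with $L(1)=0$ and $L(a^*)=L(a)$. The pair $(\mathcal L,L)$ is a *compact quantum metric space* (CQMS) if
$$d(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:L(a)\le1\}$$
metrizes the weak\* topology on the states of $\mathcal L$.

**Rieffel's criterion** ([R, Theorem 1.8]; see also [OR, Proposition 1.3]). *Fix a state $\omega$. Then $(\mathcal L,L)$ is a CQMS if and only if $\{a\in\mathcal L: L(a)\le 1,\ \omega(a)=0\}$ is totally bounded in norm.*

In particular, in a CQMS every set that is bounded both in norm and in $L$ is totally bounded.

### Frames

Let $A$ be a unital C\*-algebra with a strongly continuous circle action $(\sigma_t)_{t\in\mathbb R/2\pi\mathbb Z}$. Put
$$P_na=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-int}\sigma_t(a)\,dt,\qquad A_n=P_nA,\qquad E=P_0 .$$

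A *frame of degree $n$* is a finite family $F_n$ in $A_n$ with $\sum_{u\in F_n}uu^*=1$. Since $E(u^*a)=u^*P_na$,
$$P_na=\sum_{u\in F_n}u\,E(u^*a).\tag{1}$$
Given a frame $F_{\pm1}$, the words of length $n$ in its elements form a frame $F_{\pm n}$. We always use these frames, together with $F_0=(1)$.

### The data

In Sections 2–4 we fix the following.

- A dense unital \*-subalgebra $\mathcal A\subset A$, generated by $\mathcal A\cap A_1$ and containing frames $F_1$ and $F_{-1}$. Thus $\mathcal A=\bigoplus_n\mathcal A_n$, where $\mathcal A_n=\mathcal A\cap A_n$ is dense in $A_n$.
- A faithful unital representation of $A_0$ on a Hilbert space $H_0$, and a selfadjoint operator $D_0$ on $H_0$.
- A number $\mu>0$.

Let $\mathrm{Lip}_0$ be the \*-algebra of those $b\in A_0$ that preserve $\operatorname{Dom}D_0$ and have bounded commutator with $D_0$. Put $L_0(b)=\|[D_0,b]\|$. We assume $\mathcal A_0\subset\mathrm{Lip}_0$. In the *graded case* there is also a selfadjoint unitary $\gamma_0$ on $H_0$ that commutes with $A_0$ and anticommutes with $D_0$.

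Kaad's Assumption 7.5 adds the following hypothesis.

**(T)** There are a Hilbert space $H\supset H_0$, a unital \*-homomorphism $\phi:A\to B(H)$ and a linear map $\delta:\mathcal A\to B(H)$ such that:

- (T1) $\phi(b)\xi=b\xi$ and $\delta(b)\xi=[D_0,b]\xi$ for $b\in\mathcal A_0$, $\xi\in H_0$;
- (T2) $\delta(xy)=\delta(x)\phi(y)+\mu^n\phi(x)\delta(y)$ for $x\in\mathcal A_n$, $y\in\mathcal A$;
- (T3) $\sum_{u\in F_n}\phi(u)\delta(u^*)=0$ for $n=\pm1$.

### The lift

Let $G\supset H_0$ be the Hilbert space of the representation of $A$ induced through $E$. It is the closed span of $AH_0$, and
$$\langle x\eta,a\xi\rangle=\langle\eta,E(x^*a)\xi\rangle\qquad(x,a\in A,\ \eta,\xi\in H_0).\tag{2}$$
Inner products are linear in the second variable. The representation is faithful because $E$ is.

The space $G$ is the orthogonal sum of the subspaces $G_n=\overline{\operatorname{span}}\,A_nH_0$, with $G_0=H_0$. Let $N$ be the selfadjoint operator equal to $n$ on $G_n$. Then $\sigma_t(a)=e^{itN}ae^{-itN}$.

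Put $\mathcal D_n=\operatorname{span}\mathcal A_n\operatorname{Dom}D_0$, which is dense in $G_n$, and $\mathcal D=\sum_n\mathcal D_n$. For $u\in F_n$ we have $u^*\mathcal D_n\subset\operatorname{Dom}D_0$. So
$$\nabla\zeta=\sum_{u\in F_n}uD_0u^*\zeta\qquad(\zeta\in\mathcal D_n)\tag{3}$$
defines a symmetric, degree-preserving operator on $\mathcal D$. It equals $D_0$ in degree $0$. For $x\in\mathcal A_n$ and $\eta\in\operatorname{Dom}D_0$,
$$\nabla x\eta=xD_0\eta+R_x\eta,\qquad R_x:=\sum_{u\in F_n}u\,[D_0,u^*x]\in B(H_0,G_n).\tag{4}$$

Kaad's *modular lift* $D$ is the closure of the operator on $\mathcal D$ equal to $\mu^n\nabla$ on $\mathcal D_n$. In the notation of [K], $G=X\widehat\otimes_\rho H_0$, our $x\xi$ is $x\otimes\xi$, and (3) is the lift of $D_0$ along the Grassmann connection.

For real $s$ put $\beta_s(a)=\mu^{isN/2}a\mu^{-isN/2}$. The set $\mathrm{Lip}_{\rm tot}$ consists of the $a\in A$ with these three properties.

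- The map $s\mapsto\beta_s(a)$ extends norm continuously to each strip $0\le\pm\operatorname{Im}z\le1$, holomorphically in its interior.
- $a$ preserves $\operatorname{Dom}N$, and $\partial_v(a)=[N,a]$ is bounded.
- $\beta_i(a)$ preserves $\operatorname{Dom}D$, and $\partial_h(a)=D\beta_i(a)-\beta_{-i}(a)D$ is bounded.

In the graded case define $\gamma$ on $G$ by $\gamma(a\xi)=a\gamma_0\xi$. Finally, set
$$L_{\rm tot}(a)=\begin{cases}\|\gamma\partial_v(a)+\partial_h(a)\|&\text{in the graded case},\\ \max_\pm\|\partial_v(a)\pm i\partial_h(a)\|&\text{otherwise.}\end{cases}\tag{5}$$

**Theorem 1** (Kaad [K, Theorem 8.2, Corollaries 8.3 and 8.4]). *Assume* (T).

(a) *Let $\mathcal L$ be a unital \*-algebra with $\mathcal A\subset\mathcal L\subset\mathrm{Lip}_{\rm tot}$, invariant under $\sigma$ and $E$. If $(\mathcal L\cap A_0,L_0)$ is a CQMS, so is $(\mathcal L,L_{\rm tot})$.*

(b) *If $(\mathcal A_0,L_0)$ is a CQMS, so is $(\mathcal A,L_{\rm tot})$.*

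(c) *If $(\mathrm{Lip}_0,L_0)$ is a CQMS, so is $(\mathrm{Lip}_{\rm tot},L_{\rm tot})$.*

## 3. The proof

Hypothesis (T) is not used in this section.

### Removing the twist

Let $a\in\mathrm{Lip}_{\rm tot}$, $\eta\in\mathcal D_n$ and $\xi\in\mathcal D_m$. The identity
$$\langle\eta,\beta_z(a)\xi\rangle=\mu^{iz(n-m)/2}\langle\eta,a\xi\rangle$$
holds for real $z$, hence on both strips by uniqueness of analytic continuation. Taking $z=\pm i$ and using the symmetry of $N$ and $D$, we get
$$\begin{aligned}
\langle\eta,\partial_v(a)\xi\rangle&=(n-m)\langle\eta,a\xi\rangle,\\
\langle\eta,\partial_h(a)\xi\rangle&=\mu^{(n+m)/2}\big(\langle\nabla\eta,a\xi\rangle-\langle\eta,a\nabla\xi\rangle\big).
\end{aligned}\tag{6}$$

Let $\mathcal M\supset\mathrm{Lip}_{\rm tot}$ be the space of *all* $a\in A$ for which (6) defines bounded operators $\partial_v(a)$ and $\partial_h(a)$ on $G$. Extend $L_{\rm tot}$ to $\mathcal M$ by (5).

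By (6), both maps $\partial$ satisfy $\partial(1)=0$ and $\partial(a^*)=-\partial(a)^*$. In the graded case, $\gamma$ commutes with $\partial_v(a)$ and anticommutes with $\partial_h(a)$. Conjugating by $\gamma$ then shows that the two operators $\gamma\partial_v(a)\pm\partial_h(a)$ have the same norm. So in both cases $\mathcal M$ is an operator system, $L_{\rm tot}$ is a slip-norm, and
$$\|\partial_v(a)\|,\ \|\partial_h(a)\|\le L_{\rm tot}(a).$$

**Theorem 2.** *We have $E(\mathcal A\mathcal M)\subset\mathrm{Lip}_0$. Let $\mathcal L\subset\mathcal M$ and $\mathcal B\subset\mathrm{Lip}_0$ be operator systems with $E(\mathcal A\mathcal L)\subset\mathcal B$. If $(\mathcal B,L_0)$ is a CQMS, so is $(\mathcal L,L_{\rm tot})$.*

### Two estimates

**Lemma 3.** *Let $a\in\mathcal M$ and $x\in\mathcal A_n$. Then $E(x^*a)\in\mathrm{Lip}_0$, and*
$$\|\sigma_t(a)-a\|\le|t|\,L_{\rm tot}(a),\tag{7}$$
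$$L_0(E(x^*a))\le\mu^{-n/2}\|x\|\,L_{\rm tot}(a)+\|R_x\|\,\|a\|.\tag{8}$$
*In particular $L_0(Ea)\le L_{\rm tot}(a)$, since $R_1=0$.*

*Proof.* For $\eta,\xi\in\mathcal D$, the function $t\mapsto\langle\eta,\sigma_t(a)\xi\rangle$ is a trigonometric polynomial. By (6), its derivative is $i\langle e^{-itN}\eta,\partial_v(a)e^{-itN}\xi\rangle$. This gives (7).

Now put $b=E(x^*a)$ and let $\eta,\xi\in\operatorname{Dom}D_0$. By (2), (4) and (6),
$$\begin{aligned}
\langle D_0\eta,b\xi\rangle-\langle\eta,bD_0\xi\rangle
&=\langle xD_0\eta,a\xi\rangle-\langle x\eta,aD_0\xi\rangle\\
&=\mu^{-n/2}\langle x\eta,\partial_h(a)\xi\rangle-\langle R_x\eta,a\xi\rangle .
\end{aligned}\tag{9}$$
The last line is bounded by $\|\eta\|\|\xi\|$ times the right side of (8). Hence $b\xi\in\operatorname{Dom}D_0^*=\operatorname{Dom}D_0$, and (8) holds. ∎

### Compactness

The next lemma needs only $A$, $\sigma$ and a frame $F_1$.

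**Lemma 4.** *Let $L$ be a slip-norm on an operator system $\mathcal L\subset A$, and let $(\mathcal B,K)$ be a CQMS with $\mathcal B\subset A_0$. Suppose that $E(u^*\mathcal L)\subset\mathcal B$ for all $u\in F_n$, $n\ge0$. Suppose also that there are constants $C,C_u$ such that, for $a\in\mathcal L$ and $|t|\le\pi$,*
$$\|\sigma_t(a)-a\|\le C|t|L(a),\qquad K(Ea)\le CL(a),\qquad K(E(u^*a))\le C_u\big(L(a)+\|a\|\big).$$
*Then $(\mathcal L,L)$ is a CQMS.*

*Proof.* Fix a state $\omega$ of $A_0$, and let
$$S=\{a\in\mathcal L:L(a)\le1,\ \omega(Ea)=0\}.$$
We must show that $S$ is totally bounded.

The set $E(S)$ is bounded, by Rieffel's criterion for $\mathcal B$. Averaging over $t$ gives $\|a-Ea\|\le\pi C$ on $S$. So $S$ is bounded.

Each set $E(u^*S)$ is therefore bounded in norm and in $K$, hence totally bounded. By (1), $P_n(S)$ is totally bounded for $n\ge0$. So is $P_{-n}(S)=P_n(S)^*$.

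Let $\Phi_k$ be the Fejér kernel. For $a\in S$,
$$\Big\|a-\sum_{|n|<k}\Big(1-\frac{|n|}k\Big)P_na\Big\|\le\frac C{2\pi}\int_{-\pi}^{\pi}|t|\,\Phi_k(t)\,dt\xrightarrow[k\to\infty]{}0 .$$
Thus $S$ is uniformly approximated by totally bounded sets, so it is totally bounded. ∎

Lemmas 3 and 4, with $K=L_0$, prove **Theorem 2**. **Theorem 1(a)** is the case $\mathcal B=\mathcal L\cap A_0$, because then $E(\mathcal A\mathcal L)\subset E(\mathcal L)=\mathcal B$. ∎

**Remark.** The space $\mathcal M$ can be strictly larger than $\mathrm{Lip}_{\rm tot}$. Take $A=C(S^1)$ with the rotation action, $H_0=\mathbb C$, $D_0=0$ and $\mu\ne1$. Then $\mathcal M$ consists of all Lipschitz functions, whereas every element of $\mathrm{Lip}_{\rm tot}$ is real analytic.

## 4. The domain of the seminorm

Parts (b) and (c) of Theorem 1 are the cases $(\mathcal L,\mathcal B)=(\mathcal A,\mathcal A_0)$ and $(\mathrm{Lip}_{\rm tot},\mathrm{Lip}_0)$ of Theorem 2. It remains only to check that these two choices of $\mathcal L$ are operator systems in $\mathcal M$.

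**Proposition 5.** *The operator $D$ is selfadjoint, and $\mathrm{Lip}_{\rm tot}$ is a unital \*-algebra. If* (T) *holds, then $\mathcal A\subset\mathrm{Lip}_{\rm tot}$.*

*Proof. Selfadjointness.* Let $\zeta\in G_n$ lie in the domain of the adjoint of $\nabla|_{\mathcal D_n}$, and let $u\in F_n$. By (4),
$$\langle D_0\eta,u^*\zeta\rangle=\langle\nabla u\eta,\zeta\rangle-\langle R_u\eta,\zeta\rangle$$
is bounded in $\eta\in\operatorname{Dom}D_0$. So $u^*\zeta\in\operatorname{Dom}D_0$, and $\zeta=\sum_u uu^*\zeta\in\mathcal D_n$. Thus $D$ is a direct sum of selfadjoint operators.

*Products and adjoints.* Let $a,b\in\mathrm{Lip}_{\rm tot}$. The required analytic extensions are $\beta_z(ab)=\beta_z(a)\beta_z(b)$ and $\beta_z(a^*)=\beta_{\bar z}(a)^*$. We get $\partial_h(ab)=\partial_h(a)\beta_i(b)+\beta_{-i}(a)\partial_h(b)$. Also, for $\eta,\xi\in\operatorname{Dom}D$,
$$\langle D\eta,\beta_i(a^*)\xi\rangle-\langle\eta,\beta_{-i}(a^*)D\xi\rangle=-\langle\partial_h(a)\eta,\xi\rangle .$$
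Since $D=D^*$, the operator $\beta_i(a^*)$ preserves $\operatorname{Dom}D$, and $\partial_h(a^*)$ is bounded. The same argument without $\beta$ applies to $N$.

*The inclusion.* Assume (T). Then (T3) holds for every $n$. For $n=0$ it says $\delta(1)=0$, which follows from (T2). It passes to products of frames because, by (T2),
$$\sum_{v\in F_n,\,w\in F_m}\phi(vw)\delta(w^*v^*)=\sum_v\phi(v)\Big(\sum_w\phi(w)\delta(w^*)\Big)\phi(v^*)+\mu^{-m}\sum_v\phi(v)\delta(v^*).$$

By (2) and (T1), the rule $x\xi\mapsto\phi(x)\xi$, for $x\in\mathcal A_n$ and $\xi\in H_0$, defines an isometry $U_n:G_n\to H$. For $x\in\mathcal A_n$ and $\xi\in\operatorname{Dom}D_0$, conditions (T1)–(T3) give
$$U_nR_x\xi=\sum_{u\in F_n}\phi(u)\delta(u^*x)\xi=\mu^{-n}\delta(x)\xi.$$
Hence, by (4),
$$U_nDx\xi=\delta(x)\xi+\mu^n\phi(x)D_0\xi.\tag{10}$$
In particular, all frames satisfying (T3) give the same $D$.

For $y\in\mathcal A_m$, (10) and (T2) yield
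$$U_{n+m}(Dx-\mu^nxD)y\xi=\big(\delta(xy)-\mu^n\phi(x)\delta(y)\big)\xi=\delta(x)U_m(y\xi).$$
So $Dx-\mu^nxD$ maps each $\mathcal D_m$ into $G_{n+m}$ with norm at most $\|\delta(x)\|$. By orthogonality it is bounded on $\mathcal D$.

Now $\beta_z(x)=\mu^{izn/2}x$. Thus $\partial_h(x)=\mu^{-n/2}(Dx-\mu^nxD)$ and $\partial_v(x)=nx$ are bounded on $\mathcal D$. Since $\mathcal D$ is an $x$-invariant core for both $D$ and $N$, it follows that $x\in\mathrm{Lip}_{\rm tot}$. ∎

This completes the proof of Theorem 1.

## 5. Kaad's first main theorem

The abstract theorem is no longer needed for the lifting theorem, but it also follows from Lemma 4. Kaad assumes frames of both degrees $\pm1$; one is enough.

**Theorem 6** (cf. [K, Theorem 5.1]). *Let $\mathcal L\subset A$ be a unital \*-subalgebra that is invariant under $\sigma$ and $E$ and contains a frame $F_1$. Let $\theta$ be a unital algebra homomorphism from $\mathcal L$ to a C\*-algebra, whose restriction to $\mathcal L\cap A_0$ extends to a \*-homomorphism on $A_0$. Let $L,K$ be slip-norms on $\mathcal L$ such that:*

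- *for some $C$, we have $K\le CL$ and $\|\sigma_t(a)-a\|\le C|t|L(a)$ for $|t|\le\pi$;*
- *$K$ is lower semicontinuous and $\sigma$-invariant;*
- *$K(ab)\le K(a)\|\theta(b)\|+\|\theta(a^*)\|K(b)$.*

*If $(\mathcal L\cap A_0,K)$ is a CQMS, so is $(\mathcal L,L)$.*

*Proof.* Let $a\in\mathcal L$ and $n\ge0$. By (1), $P_na\in\mathcal L$ and $\|\theta(P_na)\|\le c_n\|a\|$, where $c_n=\sum_{u\in F_n}\|\theta(u)\|$. Each Riemann sum for $P_na$ has $K$-seminorm at most $K(a)$, so $K(P_na)\le K(a)\le CL(a)$. Hence, for $u\in F_n$,
$$K(E(u^*a))=K(u^*P_na)\le c_nK(u)\|a\|+C\|\theta(u)\|L(a).$$
Apply Lemma 4 with $\mathcal B=\mathcal L\cap A_0$. ∎

## 6. The quantum spheres

Let $0<q<1$, $r\ge1$ and $\mathcal O=\mathcal O(SU_q(r+1))$. The last row $z_1,\dots,z_{r+1}$ of the fundamental matrix generates $\mathcal A=\mathcal O(S_q^{2r+1})$, which is dense in $A=C(S_q^{2r+1})$. Each $z_j$ has degree $1$, and $A_0=C(\mathbb CP_q^r)$. The sphere relations
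$$\sum_jz_jz_j^*=1,\qquad[z_j^*,z_j]=(1-q^2)\sum_{i<j}z_iz_i^*$$
show that $F_1=(z_j)_j$ and $F_{-1}=(q^{r+1-j}z_j^*)_j$ are frames.

The generators of $U_q(\mathfrak{su}(r+1))$ act on $\mathcal O$ by operators $e_s,f_s$ and commuting automorphisms $k_s$, for $1\le s\le r$. In the conventions of [K, §10], this action has the following standard properties.

- $g(xy)=k_s(x)g(y)+g(x)k_s^{-1}(y)$ for $g\in\{e_s,f_s\}$.
- $k_se_t=q^{-1/2}e_tk_s$ and $k_sf_t=q^{1/2}f_tk_s$ if $|s-t|=1$. If $|s-t|>1$, then $k_s$ commutes with $e_t$ and $f_t$.
- On $\mathcal A$ we have $e_s=f_s=0$ and $k_s=1$ for $s<r$. On $\mathcal A_n$ we have $k_r=q^{-n/2}$.
- $f_s(z_j)=e_s(z_j^*)=0$ for all $s,j$.

Put $\ell_j=k_j\cdots k_r$, $m_r=e_r$ and $m_r'=f_r$. For $j<r$ put
$$m_j=e_jm_{j+1}-q^{-1}m_{j+1}e_j,\qquad m_j'=m_{j+1}'f_j-q^{-1}f_jm_{j+1}' .$$
Define $d_j=\ell_jm_j'$ and $d_j^\dagger=m_j\ell_j$.

Let $A$ act on $H=L^2(SU_q(r+1))\otimes\Lambda\mathbb C^r$ by left multiplication $\phi$. Fix $M\in\mathbb Z$, and let $H_0\subset H$ be the closure of the $\mathcal A_0$-module $\Omega_M\subset\mathcal O\otimes\Lambda\mathbb C^r$ of twisted antiholomorphic forms [DD]. The operator $D_0$ is the closure of
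$$\sum_j\big(d_j\otimes\varepsilon_j+d_j^\dagger\otimes\varepsilon_j^*\big)\Big|_{\Omega_M},$$
where $\varepsilon_j$ is $q$-exterior multiplication.

As in [K], the facts about the base are taken from the literature. D'Andrea and Dąbrowski proved that $(\mathcal A_0,H_0,D_0)$ is a graded spectral triple [DD, Theorem 6.2]. Mikkelsen and Kaad proved that $A_0$ acts faithfully on $H_0$ and that $(\mathrm{Lip}_0,L_0)$ is a CQMS [MK, in particular Theorem 5.11].

**Corollary 7** (cf. [K, §10]). *With $\mu=q^{-1}$, we have $\mathcal O(S_q^{2r+1})\subset\mathrm{Lip}_{\rm tot}\subset\mathcal M$, and each of these spaces is a CQMS under $L_{\rm tot}$.*

*Proof.* By Theorem 2 with $\mathcal B=\mathrm{Lip}_0$, every operator system in $\mathcal M$ is a CQMS. By Proposition 5, it remains to verify (T).

For $x\in\mathcal A$ and $y\in\mathcal O$, we claim that
$$m_j(xy)=k_r(x)\,m_j(y)+m_j(x)\,\ell_j^{-1}(y).\tag{11}$$
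For $j=r$ this is the product rule. Suppose it holds for $j+1$. Since $e_j$ is left $\mathcal A$-linear for $j<r$,
$$\begin{aligned}
e_jm_{j+1}(xy)&=k_r(x)\cdot e_jm_{j+1}(y)+m_j(x)\cdot\ell_j^{-1}(y)+k_jm_{j+1}(x)\cdot e_j\ell_{j+1}^{-1}(y),\\
m_{j+1}e_j(xy)&=k_r(x)\cdot m_{j+1}e_j(y)+m_{j+1}(x)\cdot\ell_{j+1}^{-1}e_j(y).
\end{aligned}$$
We have $k_jm_{j+1}(x)=q^{-1/2}m_{j+1}(x)$ and $e_j\ell_{j+1}^{-1}=q^{-1/2}\ell_{j+1}^{-1}e_j$. So the last terms cancel in $m_j(xy)$, which proves (11).

Since $-qm_j'=f_jm_{j+1}'-qm_{j+1}'f_j$, the same computation with $q^{-1}$ in place of $q$ proves (11) for $m_j'$. As $\ell_j=k_r$ on $\mathcal A$, every $d\in\{d_j,d_j^\dagger\}$ therefore satisfies
$$d(xy)=d(x)y+q^{-n}x\,d(y)\qquad(x\in\mathcal A_n,\ y\in\mathcal O).\tag{12}$$

Let $\delta(x)=\sum_j\big(d_j(x)\otimes\varepsilon_j+d_j^\dagger(x)\otimes\varepsilon_j^*\big)$, with $\mathcal O$ acting by left multiplication. Then (12) gives (T1) and (T2). It also gives
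$$0=d(1)=\sum_{u\in F_{\pm1}}d(u)u^*+q^{\mp1}\sum_{u\in F_{\pm1}}u\,d(u^*).$$
Each $d$ kills either all the $z_i$ or all the $z_i^*$. So one of the two sums vanishes term by term, and hence both vanish. This gives (T3). ∎
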